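\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{Short proofs for expansive measures of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 37C10, 37E35}
\keywords{Expansive measure, expansive flow, flow box, surface}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carrasco-Olivera and Morales on the basic properties of expansive measures for flows. Aperiodicity comes from one linear change of time, and invariance under equivalence from lifting paths. We also prove their other theorems on such measures. In particular, a counting argument shows that closed surfaces carry no measure-expansive flows, with no smoothing, no Poincar\'e--Bendixson theory and no recurrence hypothesis.
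\end{abstract}

\maketitle

\section{Introduction}

\noindent
Expansivity goes back to Utz \cite{u} for homeomorphisms and to Bowen and Walters \cite{bw} for flows. Its measurable version asks only that the points which follow a given orbit form a null set. This version was studied for maps by Arbieto and Morales \cite{am} and carried over to flows by Carrasco-Olivera and Morales \cite{cm}. The main theorem of \cite{cm}, Theorem \ref{main} below, describes how expansive measures behave with respect to singularities, periodic points, equivalences and orbits. Four other theorems accompany it. The last of them generalizes the nonexistence of expansive flows on closed surfaces \cite{hs}, of which Artigue \cite{a1,a2} has given other proofs. More recently, Pedrosa, Rego and Trilles \cite{prt} refined the almost everywhere criterion of \cite{cm}, starting from the reparametrization lemma of that paper, and Yang \cite{y} obtained a rescaled version.

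Here we prove all five theorems of \cite{cm}. The simplifications are the following.

In the main theorem, most of the work in \cite{cm} goes into aperiodicity. It takes three lemmas and a corollary, which build piecewise linear time changes and locate the minimal periods of nearby periodic points. We work instead with the set of pairs $(x,p)$ where $p\geq1$ is \emph{any} period of $x$. Nearby pairs $(x,p)$ and $(y,q)$ follow each other under the time change $t\mapsto qt/p$, and the proof takes one paragraph.

For invariance under equivalence and for the almost everywhere criterion, \cite{cm} imports two results from \cite{bw} which produce monotone time changes. We import neither. For invariance, any continuous lift of a path will do. For the criterion, we never need to decide whether the time change increases or decreases.

The surface theorem is proved in \cite{cm} for flows with a non-trivial recurrent point. The proof uses Gutierrez's smoothing theorem, a reduction to the torus, a closed transversal, the Poincar\'e--Bendixson theorem and the corresponding result for circle homeomorphisms. We replace all of this by a count of the visits of orbits to transversal arcs. The idea of the count is not ours. It is the ping-pong argument of one-dimensional dynamics, known for codimension one foliations from Ghys, Langevin and Walczak \cite{glw} and Inaba and Tsuchiya \cite{it}, and for group actions on curves from work of Hurder and of Shi and his collaborators (see \cite{wsxx,lsxx}).

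The arguments for (A1), (A4), (A5) and Theorem \ref{time} were already short, and we keep them essentially as in \cite{cm}. Theorems \ref{ae}--\ref{susp} are proved from the definitions. Theorem \ref{surf} uses two classical local facts: invariance of domain, and the existence on surfaces of cross-sections which are arcs.

\section{Statement of the results}

\noindent
Throughout, $(X,d)$ is a compact metric space and $\phi$ is a continuous flow on it, that is, a continuous action $(t,x)\mapsto\phi_t(x)$ of $\R$. We put $\phi_I(A)=\{\phi_t(x):t\in I,\ x\in A\}$. The points fixed by every $\phi_t$ form the set $\Sing(\phi)$ of \emph{singularities}. The other points fixed by some $\phi_t$ with $t>0$ form $\Per(\phi)$.

Let $\mathcal B=\{h\in C(\R,\R):h(0)=0\}$. We say that $y\in\Gamma_\delta(x)$ \emph{via} $h\in\mathcal B$ if
$$
d(\phi_t(x),\phi_{h(t)}(y))\leq\delta\qquad\text{for all }t\in\R,
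$$
and $\Gamma_\delta(x)$ consists of the points $y$ for which such an $h$ exists. As in \cite{cm}, a set is \emph{null} for a Borel measure if all its Borel subsets have measure zero. Measures are not assumed to be finite or invariant.

\begin{definition}[\cite{bw,cm}]
The flow $\phi$ is \emph{expansive} if each $\epsilon>0$ admits $\delta>0$ with $\Gamma_\delta(x)\subset\phi_{(-\epsilon,\epsilon)}(x)$ for all $x$. A Borel measure is \emph{expansive} for $\phi$, with \emph{constant} $\delta>0$, if every $\Gamma_\delta(x)$ is null.
\end{definition}

We number the theorems as in the arXiv version of \cite{cm}. The first is the almost everywhere criterion.

\begin{thm}\label{ae}
Suppose that $\Sing(\phi)=\emptyset$. A Borel measure $\mu$ is expansive for $\phi$ if and only if, for some $\alpha>0$, the set $\Gamma_\alpha(x)$ is null for $\mu$-almost every $x$.
\end{thm}

An \emph{equivalence} from $\phi$ to a continuous flow $\psi$ on a metric space $Y$ is a homeomorphism $f:X\to Y$ which maps each orbit onto an orbit. We write $f_*\mu=\mu\circ f^{-1}$. The main theorem reads as follows.

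\begin{thm}\label{main}
Let $\phi$ be a continuous flow on a compact metric space and let $\mu$ be a Borel measure.
\begin{enumerate}
\item[(A1)] If $\mu$ is expansive, then $\supp(\mu)$ contains no singularity.
\item[(A2)] If $\mu$ is expansive, then $\mu(\Per(\phi))=0$.
\item[(A3)] Given an equivalence $f$ from $\phi$ to $\psi$, the measure $\mu$ is expansive for $\phi$ exactly when $f_*\mu$ is expansive for $\psi$.
\item[(A4)] If $\mu$ is expansive, then every orbit is null.
\item[(A5)] If $\phi$ is expansive and every orbit is null, then $\mu$ is expansive.
\end{enumerate}
\end{thm}

The next two results compare flows with homeomorphisms. A Borel measure is \emph{expansive} for a homeomorphism $f:X\to X$, with constant $\alpha>0$, if all the closed sets
$$
\hat\Gamma_\alpha(x)=\{y: d(f^n(x),f^n(y))\leq\alpha\text{ for all }n\in\Z\}
$$
are null.

\begin{thm}\label{time}
A measure which is expansive for $\phi$ is expansive for each homeomorphism $\phi_T$ with $T\neq0$.
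\end{thm}

Given $f$ and a continuous $\tau:X\to(0,\infty)$, let $Y^\tau$ be the quotient of $\{(x,t):0\leq t\leq\tau(x)\}$ by $(x,\tau(x))\sim(f(x),0)$, with any compatible metric. The \emph{suspension flow} increases the second coordinate at unit speed. A Borel measure $\mu$ on $X$ induces on $Y^\tau$ the measure
$$
\mu^\tau(B)=\int_X\int_0^1\chi_B(x,s\tau(x))\,ds\,d\mu(x),
$$
which is called $T^{\tau,f}(\mu)$ in \cite{cm}.

\begin{thm}\label{susp}
For every such $\tau$, the measure $\mu$ is expansive for $f$ if and only if $\mu^\tau$ is expansive for the suspension flow.
\end{thm}

Finally, $\phi$ is \emph{measure-expansive} if each Borel measure for which all orbits are null is expansive.

\begin{thm}\label{surf}
Let $\phi$ be a continuous flow on a closed surface. For every $\delta>0$, some $\Gamma_\delta(x)$ has non-empty interior. Consequently no expansive measure has full support, and $\phi$ is not measure-expansive.
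\end{thm}

The last assertion is the theorem of \cite{cm} without its recurrence hypothesis. That the hypothesis can be dropped is remarked there without proof. Together with (A5) it gives the following.

\begin{cor}[\cite{hs}]
No continuous flow on a closed surface is expansive.
\end{cor}

\section{Preliminaries}

\noindent
Only the first two lemmas are needed for the main theorem, and only for (A3).

A \emph{flow box} with \emph{base} $S$ and \emph{time} $\epsilon>0$ is a set $B=\phi_{[-\epsilon,\epsilon]}(S)$, where $S$ is compact and $(t,y)\mapsto\phi_t(y)$ is injective on $[-\epsilon,\epsilon]\times S$. Its points can be written as $z=\phi_{\theta(z)}(\pi(z))$ with continuous maps $\theta:B\to[-\epsilon,\epsilon]$ and $\pi:B\to S$. By injectivity,
\begin{equation}\label{gap}
\phi_s(x),\phi_t(x)\in S\ \text{ and }\ s\neq t\quad\Longrightarrow\quad|s-t|>2\epsilon .
\end{equation}
In particular, each orbit meets $S$ in a countable set. We recall Whitney's construction of flow boxes \cite{w}.

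\begin{lemma}\label{box}
Every $z\notin\Sing(\phi)$ is interior to a flow box.
\end{lemma}

\begin{proof}
Take $a>0$ with $\phi_a(z)\neq z$ and put $F(y)=\int_0^ad(\phi_s(y),z)\,ds$. The derivative
$$
\tfrac{d}{dt}F(\phi_t(y))=d(\phi_{t+a}(y),z)-d(\phi_t(y),z)
$$
is positive at $(t,y)=(0,z)$, hence on $[-2\epsilon,2\epsilon]\times N$ for some $\epsilon>0$ and some compact neighborhood $N$ of $z$. So $S=\{y\in N:F(y)=F(z)\}$ is the base of a flow box of time $\epsilon$. Fix $0<\eta\leq\epsilon$ with $\phi_{[-\eta,\eta]}(z)$ interior to $N$. For $w$ near $z$ the segment $\phi_{[-\eta,\eta]}(w)$ lies in $N$ and $F(\phi_{-\eta}(w))<F(z)<F(\phi_\eta(w))$, so this segment meets $S$.
\end{proof}

\begin{lemma}\label{lift}
Let $c:\R\to X$ be continuous, with values in the orbit of $x=c(0)$. Then $c(t)=\phi_{h(t)}(x)$ for some $h\in\mathcal B$.
\end{lemma}

\begin{proof}
If $x$ is a singularity, take $h=0$. Otherwise cut $\R$, in a locally finite way, into consecutive compact intervals each of which $c$ maps into a flow box. On such an interval $\pi\circ c$ is continuous and takes countably many values, so it is constant. Choose $h\in\mathcal B$ so that $h-\theta\circ c$ is constant on each interval. Then $\phi_{-h(t)}(c(t))$ is constant on each interval, and so it always equals $x$.
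\end{proof}

The next lemma serves for Theorem \ref{ae}. The interpolation in its proof comes from \cite{bw,cm}.

\begin{lemma}\label{sym}
If $\Sing(\phi)=\emptyset$, then for each $\alpha>0$ there is $\delta\in(0,\alpha]$ such that $y\in\Gamma_\delta(x)$ implies $x\in\Gamma_\alpha(y)$.
\end{lemma}

\begin{proof}
The fixed point sets of the maps $\phi_{2^{-n}}$ are compact and decrease to $\Sing(\phi)$, so they are eventually empty. Hence there is $a>0$ such that $\delta=\frac13\min_zd(z,\phi_a(z))$ is positive and $d(z,\phi_s(z))\leq\alpha/2$ for all $z$ and $|s|\leq a$. Note that $\delta\leq\alpha/6$.

Let $y\in\Gamma_\delta(x)$ via $h$. Then $d(\phi_{h(t)}(y),\phi_{h(t+a)}(y))\geq3\delta-2\delta$ for all $t$. So the continuous function $h(t+a)-h(t)$ is bounded away from zero, and has constant sign. The piecewise affine interpolation $k$ of $h|_{a\Z}$ is therefore a homeomorphism of $\R$. For each $t$ the intermediate value theorem gives $t'$ with $|t-t'|\leq a$ and $k(t)=h(t')$, whence $d(\phi_t(x),\phi_{k(t)}(y))\leq\alpha/2+\delta\leq\alpha$. Thus $x\in\Gamma_\alpha(y)$ via $k^{-1}$.
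\end{proof}

The last two lemmas serve for Theorem \ref{surf}. An \emph{arc} is a homeomorphic copy of $[0,1]$. For subsets of $X$, write $A\preceq A'$ if there is an injection $A\to A'$ of the form $y\mapsto\phi_{\tau(y)}(y)$ with $\tau:A\to\R$ bounded. This relation is transitive.

\begin{lemma}\label{count}
Let $J_1,\dots,J_k$ be arcs, each contained in the base of a flow box. Then one of them has a subarc $I$ such that $J_j\preceq I$ holds for no $j$.
\end{lemma}

\begin{proof}
For $t\geq0$ put
$$
N_i(t)=\max_{x\in X}\#\{s\in[-t,t]:\phi_s(x)\in J_i\},\qquad N(t)=\min_iN_i(t).
$$
By (\ref{gap}), $1\leq N(t)\leq1+t/\epsilon$ for some $\epsilon>0$.

Suppose that the lemma fails. Among $k+1$ disjoint subarcs of $J_i$ there are then two, $I$ and $I'$, with $J_j\preceq I$ and $J_j\preceq I'$ for the same $j=j(i)$. Let $C$ bound the absolute values of the $2k$ functions $\tau$ obtained as $i$ varies. An orbit which visits $y\in J_j$ at time $s$ visits $I$ at time $s+\tau(y)$. The latter time determines the point $\phi_{\tau(y)}(y)$, hence $y$, hence $s$. The same holds for $I'$, which is disjoint from $I$. Thus $N_i(t+C)\geq2N_j(t)$, and so $N(t+C)\geq2N(t)$. This gives $2^n\leq N(nC)\leq1+nC/\epsilon$ for all $n$, which is absurd.
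\end{proof}

We now use the classical two-dimensional form of Lemma \ref{box}, due to Whitney \cite{w} and H\'ajek \cite{h1,h2}:
\begin{quote}
(F) \emph{For a continuous flow on a closed surface, every non-singular point is interior to a flow box whose base is an arc.}
\end{quote}

\begin{lemma}\label{follow}
Let $X$ be a closed surface, $\Sing(\phi)=\emptyset$ and $\delta>0$. There are arcs $J_1,\dots,J_k$, each contained in the base of a flow box, with the following property. If $I$ is a subarc of one of them and $J_j\preceq I$ holds for no $j$, then $\Gamma_\delta(x)$ has non-empty interior for every $x\in I$.
\end{lemma}

\begin{proof}
Cover $X$ by the interiors of finitely many flow boxes $B_i$ whose bases $S_i$ are arcs. Let $\epsilon_i$ be their times and $\theta_i$ their time coordinates. By uniform continuity there is $0<a<\min_i\epsilon_i$ such that
\begin{equation}\label{close}
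d(\phi_t(z),\phi_s(w))\leq\delta\quad\text{if}\quad d(z,w)\leq a,\quad 0\leq t\leq1,\quad|s-t|\leq2a.
\end{equation}
Using also a Lebesgue number of the cover, choose $0<\rho\leq a$ so that, whenever $\diam A\leq\rho$, each of the two sets $\phi_{\pm1}(A)$ lies in some $B_i$ and $\theta_i$ varies on it by at most $a$. Cut each $S_i$ into consecutive subarcs $J$ with $\diam\phi_t(J)\leq\rho/2$ for $|t|\leq\epsilon_i$. These pieces are $J_1,\dots,J_k$.

Let $I$ and $x$ be as in the statement. Call $L=\phi_t(A)$ a \emph{slice} if $A$ is a subarc of some $S_i$ and $|t|\leq\epsilon_i$. If $\diam L>\rho$, then $A$ is not covered by one piece or by two consecutive ones. It therefore contains some $J_j$, and $J_j\preceq L$. Hence \emph{every slice $L\preceq I$ has diameter at most $\rho$.}

We construct slices $I_n\preceq I$ containing $\phi_n(x)$, starting from $I_0=I$. Given $I_n$ with $n\geq0$, we have $\diam I_n\leq\rho$. Take the box $B_i\supset\phi_1(I_n)$ provided by the choice of $\rho$, and for $z\in I_n$ put
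$$
\tau(z)=1-\theta_i(\phi_1(z))+\theta_i(\phi_{n+1}(x)),\qquad g(z)=\phi_{\tau(z)}(z).
$$
Then $|\tau-1|\leq a$, and $g$ maps $I_n$ continuously into $\phi_t(S_i)$, where $t=\theta_i(\phi_{n+1}(x))$. If $g(z)=g(w)$, then $z$ and $w$ are points of one slice joined by an orbit segment of duration at most $2a$, so $z=w$ by (\ref{gap}). Thus $I_{n+1}=g(I_n)$ is a slice containing $\phi_{n+1}(x)$, and $g^{-1}$ shows that $I_{n+1}\preceq I_n$. For negative indices do the same with $\phi_{-1}$.

The successive images of a point $y\in I$ have the form $\phi_{h(n)}(y)\in I_n$, with $h(0)=0$ and $|h(n+1)-h(n)-1|\leq a$ for all $n\in\Z$. Extend $h$ affinely between integers. For $|r|\leq a$ and $0\leq t\leq 1$, apply (\ref{close}) with
$$
z=\phi_n(x),\qquad w=\phi_{h(n)}(y),\qquad s=r+t\,(h(n+1)-h(n)).
$$
This shows that $\phi_r(y)\in\Gamma_\delta(x)$ via $h$. So $\Gamma_\delta(x)$ contains the embedded rectangle $\phi_{[-a,a]}(I)$, which has interior points by invariance of domain.
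\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{ae}]
Only the ``if'' part needs an argument. Let $\delta$ be given by Lemma \ref{sym} for $\alpha/2$. Suppose that a Borel set $B\subset\Gamma_\delta(x)$ has positive measure. It contains a point $y$ for which $\Gamma_\alpha(y)$ is null, and $x\in\Gamma_{\alpha/2}(y)$ via some $g$. If $z\in\Gamma_\delta(x)$ via $h$, then $z\in\Gamma_\alpha(y)$ via $h\circ g$. Hence $B\subset\Gamma_\alpha(y)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (A1)--(A4), let $\mu$ be expansive with constant $\delta$.

\smallskip
(A1) If $\sigma$ is a singularity, the ball of radius $\delta$ about $\sigma$ lies in $\Gamma_\delta(\sigma)$ via $h=0$. So this ball is null.

\smallskip
(A2) Consider the closed set $P=\{(x,p)\in X\times[1,\infty):\phi_p(x)=x\}$. By continuity, each $(x,p)\in P$ has a compact neighborhood $K$ in $P$ such that
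$$
d(\phi_{sp}(x),\phi_{sq}(y))\leq\delta\qquad\text{for }(y,q)\in K,\ s\in[0,1].
$$
The left side has period $1$ in $s$, so the inequality holds for all $s\in\R$. That is, $y\in\Gamma_\delta(x)$ via $h(t)=qt/p$. The projection of $K$ to $X$ is thus a compact null set. Countably many such $K$ cover $P$, and $P$ projects onto $\Per(\phi)\cup\Sing(\phi)$.

\smallskip
(A3) Choose $\alpha>0$ so that $f^{-1}$ sends points at distance at most $\alpha$ to points at distance at most $\delta$. Write $\Gamma^\psi$ for the sets defined by $\psi$, and let $f(y)\in\Gamma^\psi_\alpha(f(x))$ via $h$. Lemma \ref{lift}, applied first to $\psi$ and then to $\phi$, gives $g,k\in\mathcal B$ with
$$
f(\phi_t(x))=\psi_{g(t)}(f(x)),\qquad f^{-1}\bigl(\psi_{h(g(t))}(f(y))\bigr)=\phi_{k(t)}(y).
$$
Then $y\in\Gamma_\delta(x)$ via $k$. So $f^{-1}(\Gamma^\psi_\alpha(f(x)))\subset\Gamma_\delta(x)$ for all $x$, and $f_*\mu$ is expansive. The converse is the same statement for $f^{-1}$.

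\smallskip
(A4) Choose $a>0$ with $d(z,\phi_s(z))\leq\delta$ for all $z$ and $0\leq s\leq a$. Each compact segment $\phi_{[0,a]}(z)$ lies in $\Gamma_\delta(z)$ via the identity, and an orbit is a countable union of such segments.

\smallskip
(A5) For the $\delta$ corresponding to $\epsilon=1$, each $\Gamma_\delta(x)$ lies in an orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{time}]
Let $\delta$ be a constant of the measure. Choose $\alpha>0$ so that $d(z,w)\leq\alpha$ implies $d(\phi_s(z),\phi_s(w))\leq\delta$ for $|s|\leq|T|$. Then the set $\hat\Gamma_\alpha(x)$ defined by $\phi_T$ lies in $\Gamma_\delta(x)$ via the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{susp}]
We follow the plan of \cite[Theorem 6]{bw} and \cite{cm}, but need no explicit metric. The equivalence $(x,s)\mapsto(x,s\tau(x))$ carries $\mu^1$ to $\mu^\tau$, so by (A3) we may take $\tau=1$. Let $[x,t]$ be the position at time $t\in\R$ of the point $(x,0)$. Thus $[x,t+1]=[f(x),t]$.

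Let $\mu^1$ be expansive with constant $\delta$. Choose $\alpha\in(0,1)$ so that $d([x,t],[y,s])\leq\delta$ whenever $d(x,y)\leq\alpha$, $0\leq t\leq1$ and $|s-t|\leq\alpha$. Then $\hat\Gamma_\alpha(x)\times[0,\alpha]$ lies in $\Gamma_\delta([x,0])$ via the identity. Its measure $\alpha\,\mu(\hat\Gamma_\alpha(x))$ is therefore zero.

Conversely, let $\mu$ be expansive with constant $\alpha$. The projection $Y^1\to\R/\Z$ is continuous and $X\times[\frac14,\frac34]$ is embedded in $Y^1$. By compactness there is $\delta>0$ such that $d([x,t],[y,s])\leq\delta$ implies
\begin{enumerate}
\item[(a)] $\operatorname{dist}(s-t,\Z)<\frac14$;
\item[(b)] $d(x,y)\leq\alpha$, provided that $s,t\in[\frac14,\frac34]$.
\end{enumerate}
Let $v\in\Gamma_\delta([x,r])$ via $h$. By (a) we can write $v=[y,s]$ with $|s-r|<\frac14$. By (a) and continuity, $|s+h(t)-r-t|<\frac14$ for all $t$. When $r+t=n+\frac12$, (b) gives $d(f^n(x),f^n(y))\leq\alpha$. So $y\in\hat\Gamma_\alpha(x)$, and $\Gamma_\delta([x,r])$ lies in the null Borel set $\bigcup_{m\in\Z}\hat\Gamma_\alpha(f^m(x))\times[0,1)$.
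\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
If there is a singularity $\sigma$, then $\Gamma_\delta(\sigma)$ contains a ball, as in (A1). Otherwise apply Lemma \ref{count} to the arcs of Lemma \ref{follow}. In both cases some $\Gamma_\delta(x)$ has non-empty interior, so no expansive measure has full support.

It remains to find a measure of full support for which all orbits are null. By (F), countably many flow boxes $B_1,B_2,\dots$ with arcs as bases cover $X\setminus\Sing(\phi)$. Identify $B_n$ with a rectangle through its coordinates $(\theta,\pi)$, and let $\mu_n$ be the normalized area on it. An orbit meets $B_n$ in countably many segments, so it is null for $\mu_n$. Let $\mu_0$ be the restriction to $\Sing(\phi)$ of an area measure of the surface. All orbits are null for $\sum_{n\geq0}2^{-n}\mu_n$. This measure has full support, since a non-empty open set either meets some $B_n$ or lies in $\Sing(\phi)$.
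\end{proof}

\end{document}
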